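\documentclass[a4paper,fleqn,12pt]{article}

\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\bB}{\overline{B}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\title{The co-dimension of the $1{:}1$ resonance\\
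in any number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
\noindent
A Hamiltonian $H$ in normal form at a semisimple
$1{:}{\pm}1{:}\cdots{:}{\pm}1$ resonance is invariant under the circle
action generated by its quadratic part~$H_2$.
We determine the co-dimension of the mapping $(H,H_2)$ under
$S^1$--equivariant left-right-equivalence, for every~$H$, every number
$n\ge2$ of degrees of freedom and every choice of signs.
The smallest value is $\lceil N^2/2\rceil-(n-1)(N+1)$, where $N$ is the
generic number of complex normal modes.
It is attained exactly when an explicit generic condition on the terms of
order four and six holds, and in that case we give a universal unfolding.
For the $1{:}1$ and the semisimple $1{:}{-}1$ resonance this unfolding has
three detuning parameters and eight moduli.
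The five parameter unfolding of Han{\ss}mann and Hoveijn belongs to a model
on~$\R^3$; on phase space their Hamiltonian has co-dimension twelve.
For the model we remove their condition on the cubic coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an elliptic equilibrium whose frequencies are equal up to sign and
whose linearisation is semisimple.
Normalisation makes the Hamiltonian $H$ commute with its quadratic
part~$H_2$ up to any prescribed order.
The motions of the normal form lie in the fibres of the energy-momentum
mapping $(H,H_2)$, and the critical circles of this mapping are periodic
orbits emanating from the equilibrium.
We ask how many parameters are needed to describe all deformations of this
mapping.

\subsection{Resonances with equal frequencies}\label{sec:earlier}

Duistermaat~\cite{duistermaat} used equivariant singularity theory for the
$k{:}l$ resonances other than $1{:}{\pm}1$, and van der Meer~\cite{meer} for
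the nilpotent $1{:}{-}1$ resonance.
The reduced dynamics of the semisimple $1{:}{\pm}1$ resonances was studied
in~\cite{kummer1,kummer2,cr}.
The unfolding problem for $1{:}1$ was taken up by Cotter~\cite{cotter}, with
arguments that are described as incomplete in~\cite{hh}; an unfolding with
seven parameters is reported in~\cite{cdhs}.
For systems with additional discrete symmetries see~\cite{mp} and the recent
paper~\cite{mmp}.

The closest result is that of Han{\ss}mann and Hoveijn~\cite{hh}.
In the invariants $I_1=H_2,I_2,I_3,I_4$ of the $1{:}1$ resonance, which
satisfy $I_1^2=I_2^2+I_3^2+I_4^2$, they consider
\begin{equation}\label{eq:hh}
 H=I_1+a_1I_2^2+a_2I_3^2+a_3I_4^2+b_1I_2^3+b_2I_3^3+b_3I_4^3
\end{equation}
and find co-dimension five, with two moduli, under the hypothesis
\begin{equation}\label{eq:hhcond}
 (a_1-a_2)(a_2-a_3)(a_3-a_1)\,b_1b_2b_3\neq0 .
\end{equation}
They pose the problem for $S^1$--equivariant equivalence on~$\R^4$.
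In the proof \cite[sections 5.1 and 5.2]{hh}, however, $I_1$ is absorbed in
the coefficients and $(I_2,I_3,I_4)$ become free co-ordinates.
What is computed is the co-dimension of a mapping $\R^3\to\R^2$, which we
call the \emph{reduced model}.
This is a different problem.
Invariants such as $I_1I_2$ are not smooth on~$\R^3$, and the vector field
$I_2\,\partial/\partial I_2$ does not lift smoothly to~$\R^4$, since it takes
$I_1$ to $I_2^2/I_1$.

We solve the equivariant problem for all signs and in any number of degrees
of freedom.
We also extend the theorem of~\cite{hh} within the reduced model.
The number of complex normal modes that enters our formula is due to van
Straten~\cite{straten}, and our use of complexes of invariants and their
depth follows ideas of Montaldi and van Straten~\cite{ms}.

Section~\ref{sec:informal} gives the result for the $1{:}1$ resonance.
Section~\ref{sec:facts} collects the general theorems that we use and
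section~\ref{sec:symm} describes the symmetry.
The main theorems are stated in section~\ref{sec:unfolding}, proved in
section~\ref{sec:proof} and discussed in section~\ref{sec:discussion}.

\subsection{Informal statement of the main theorem}\label{sec:informal}

Let $H=H_2+H_4+H_6+\cdots$ be a smooth $S^1$--invariant Hamiltonian on $\R^4$
in $1{:}1$ resonance; mappings are always germs at the origin.
The group $U(2)$ acts on $x=(I_2,I_3,I_4)$ by rotations, so we may assume
\begin{equation}\label{eq:quartic}
 H_4=a_1I_2^2+a_2I_3^2+a_3I_4^2+I_1(c_1I_2+c_2I_3+c_3I_4).
\end{equation}
Put $I_1=1$ and let $\cA$ be the algebra of complex polynomials in $x$ modulo
the relations $x\cdot x=1$ and $x\times\nabla_xH_4=0$.
It has dimension six if the $a_i$ are distinct.
For generic coefficients it is the algebra of functions on the six complex
critical points of $H_4$ on the sphere.

\begin{theorem}\label{the:informal}
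The equivariant co-dimension of $(H,H_2)$ is at least~$11$.
It equals $11$ if and only if $a_1,a_2,a_3$ are distinct and
\begin{equation*}
 1,\ H_4,\ H_4^2,\ H_4^3,\ H_6,\ H_4H_6\quad\text{is a basis of }\cA .
\end{equation*}
This holds for generic $(H_4,H_6)$.
A universal unfolding is then
\begin{align*}
 H&+\mu_1I_2+\mu_2I_3+\mu_3I_4
   +I_1(\mu_4I_2+\mu_5I_3+\mu_6I_4)+\mu_7I_2^2\\
  &+I_1(\mu_8u+\mu_9v)+I_1^2(\mu_{10}u+\mu_{11}v),
\end{align*}
where $u,v$ are any two of $I_1I_2,\,I_1I_3,\,I_1I_4,\,I_2^2$ that complete
$1,H_4,H_4^2,H_6$ to a basis of~$\cA$.
The parameters $\mu_4,\dots,\mu_{11}$ are moduli.
\end{theorem}

\begin{remark}\label{rem:scope}
The following statements are proved in section~\ref{sec:two}.
\begin{enumerate}[topsep=0.5ex,itemsep=0pt]
\item Under condition~\eqref{eq:hhcond} the Hamiltonian~\eqref{eq:hh} has
equivariant co-dimension~$12$.
\item Adding $cI_1I_2$ to it, with $c\neq0$ small, lowers the co-dimension
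to~$11$.
One may then take $u=I_1I_2$ and $v=I_1I_3$.
\item The mapping $(H,H_2^2)$ on $\R^4$, which is also used in~\cite{hh},
always has equivariant co-dimension larger than~$11$.
\end{enumerate}
\end{remark}

\section{A few facts from singularity theory and algebra}\label{sec:facts}

\subsection{Invariant mappings}

Let a compact group act linearly on a real vector space and let $\cE$ be the
ring of smooth invariant germs.
Invariant mappings $\cF$ and $\cF'$ to $(\R^2,0)$ are
\emph{left-right-equivalent} if $\cF'=\psi\circ\cF\circ\phi$ with
diffeomorphisms $\psi$ and~$\phi$, where $\phi$ is equivariant.
The tangent space of $\cF$ is
\begin{equation*}
 T\cF=\{\,d\cF(Y)+X\circ\cF\,\}\subset\cE^2 ,
\end{equation*}
where $Y$ runs through the equivariant vector fields and $X$ through all
vector fields on~$\R^2$.
The \emph{co-dimension} is $\codim\cF=\dim\cE^2/T\cF$.
An unfolding is \emph{versal} if every other unfolding is equivalent to one
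induced from it, and \emph{universal} if moreover it has the least possible
number of parameters.
We call some of the parameters \emph{moduli} if the subfamily in which only
they vary meets each equivalence class in a discrete set near~$0$.

\begin{enumerate}[(F1)]
\item \emph{Preparation} \cite{schwarz,poenaru}.
Every element of $\cE$ is a smooth function of a Hilbert basis of the
invariant polynomials.
If $J\subset\cE$ is an ideal and $J+(\cF_1,\cF_2)$ has finite co-dimension,
then $\cE/J$ is a finitely generated module over the ring of smooth germs on
the target.
\item \emph{Versality} \cite{damon}.
An unfolding $\cF_\mu$ is versal if and only if the derivatives
$\partial\cF_\mu/\partial\mu_i$ at $\mu=0$ span $\cE^2/T\cF$.
\end{enumerate}

\subsection{Depth and acyclicity}

\begin{enumerate}[(F1)]\setcounter{enumi}{2}
\item \cite[chapter 17]{eisenbud}.
If $k$ elements of a regular local ring generate an ideal of height at least
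$k-1$, their Koszul complex has no homology in degrees $\ge2$.
\item \emph{Acyclicity lemma} \cite[lemma 20.11]{eisenbud}.
Let $0\to C_k\to\dots\to C_0$ be a complex of finitely generated modules over
a Noetherian local ring, with $\operatorname{depth}C_p\ge p$ for all~$p$.
If the highest non-zero homology module lies in a positive degree, then it
has positive depth.
\end{enumerate}

\section{Resonant systems and their $S^1$--symmetry}\label{sec:symm}

\subsection{Invariants and equivariant vector fields}

Let $n\ge2$ and $H_2=\frac12\sum_{j=1}^n\epsilon_j(q_j^2+p_j^2)$ with
$\epsilon_j=\pm1$.
In the co-ordinates $z_j=(q_j+i\epsilon_jp_j)/\sqrt2$ and
$w_j=\epsilon_j\bar z_j$ the flow of $H_2$ is
$(z,w)\mapsto(e^{-it}z,e^{it}w)$, and
\begin{equation*}
 r:=H_2=z_1w_1+\dots+z_nw_n .
\end{equation*}
After complexification the signs no longer appear.
The invariant polynomials form the ring $R=\C[z_iw_j]=\bigoplus R_k$, where
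$R_k$ has bidegree $(k,k)$.
We call $k$ the \emph{degree}.
Let $\hR$ be the ring of invariant formal series and $\mm$ its maximal ideal.
It has dimension $2n-1$ and is regular away from~$\mm$.

Subtracting $H_2$ from $H$ is a left transformation.
So we study $\cF=(G,r)$ with
\begin{equation*}
 G=H-H_2=P+Q+\cdots,\qquad P=H_4\in R_2,\quad Q=H_6\in R_3 .
\end{equation*}

Every $f\in\mm$ is of the form $Y(r)$ with $Y$ equivariant, because
$z_iw_j=z_i\partial_{z_j}r$.
Let $E$ be half the Euler field, so that $E(f)=kf$ on $R_k$ and $E(r)=r$.
With $G_k$ the part of $G$ of degree $k$, the field
\begin{equation*}
 V=\sum_{k,j}\frac1{2k}\bigl((\partial_{w_j}G_k)\,\partial_{z_j}
 +(\partial_{z_j}G_k)\,\partial_{w_j}\bigr)
\end{equation*}
satisfies $V(r)=G$.
The derivatives of $r$ are the co-ordinates, so by exactness of their Koszul
complex $Y(r)=0$ holds precisely when $Y=\iota_{dr}\Pi$ for an invariant
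bivector field~$\Pi$.
These fields are generated over $\hR$ by
$U_{ij}=z_i\partial_{z_j}-w_j\partial_{w_i}$, as one sees from
\begin{equation*}
 z_kz_l(w_i\partial_{z_j}-w_j\partial_{z_i})=z_lw_iU_{kj}-z_lw_jU_{ki}
\end{equation*}
and the same identity with $z$ and $w$ exchanged.
We put
\begin{equation*}
 J=J(G)=\{Y(G)\mid Y(r)=0\}=(U_{ij}(G)),\qquad B=\hR/J .
\end{equation*}
Thus $B$ is the ring of the critical set of $\cF$ in the orbit space.

\subsection{Reduction and complex normal modes}\label{sec:modes}

We have $\operatorname{Proj}R=\PP^{n-1}\times\PP^{n-1}$.
Let $F$ be its smooth hypersurface $r=0$.
The complement $U$ is the affine variety of matrices $(z_iw_j)$ of rank one
and trace $r=1$; it is the complexified reduced phase space.
Put $\bB=R/J(P)=\bigoplus\bB_k$ and $Z=Z(P)=\operatorname{Proj}\bB$.
On $U$ this is the critical scheme of~$P$.
A point of $F$ lies in $Z$ if $dP$ is a multiple of $dr$ there.
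By Euler's identity this means that $P$ and $d(P|_F)$ vanish at that point.

We call $P$ \emph{regular} if $Z\cap F=\emptyset$.
Then $Z$ is both projective and affine, hence finite, and we write
\begin{equation*}
 \cA=R/(J(P),r-1)
\end{equation*}
for its algebra of functions.
We call $P$ \emph{Morse} if it is regular and $Z$ is reduced.
By Bertini's theorem on $F$ and Sard's theorem on $U$, the generic $P$ is
Morse.
We shall see that for regular $P$ the dimension of $\cA$ is
\begin{equation}\label{eq:N}
 N=\sum_{j=1}^n2^{j-1}\binom nj\binom{2j-2}{j-1} .
\end{equation}
This is the coefficient of $t^{n-1}$ in $(1-t)^{-3/2}(1-9t)^{-1/2}$, the
number of complex normal modes found in~\cite{straten}.
Note that $N\equiv n \pmod 2$ and $N\ge2n+2$.

\section{The universal unfolding}\label{sec:unfolding}

\subsection{The restricted tangent space}

As in \cite{hh} we first eliminate the second component of~$\cF$.
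Let $D$ be the ring of formal series in $r$ and~$G$, and put
\begin{equation}\label{eq:T}
 T=J+D+D\,E(G)+D\,V(G)\subset\hR .
\end{equation}

\begin{lemma}\label{lem:tangent}
We have $\codim\cF=\dim_\C\hR/T$.
If this number is finite and the real invariant polynomials $u_i$ give a
basis of $\hR/T$, then $H+\sum\mu_iu_i$ is a universal unfolding.
\end{lemma}

\begin{proof}
Every smooth invariant vanishing at $0$ is of the form $Y(r)$, by Hadamard's
lemma and averaging.
So every pair is congruent modulo $T\cF$ to a pair $(f,0)$.
Such a pair lies in $T\cF$ if and only if $f=Y(G)+X_1(G,r)$, where $Y(r)$ is
a function of $G$ and~$r$.
That function vanishes at $0$, so it equals $X_2r+X_3G$ with $X_2,X_3$
functions of $G$ and~$r$, and $Y-X_2E-X_3V$ annihilates~$r$.
Hence $\cE^2/T\cF\cong\cN$, the quotient of $\cE$ by the smooth analogue
of~\eqref{eq:T}.

Taking Taylor series maps $\cN\otimes\C$ onto $\hR/T$.
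Suppose that $\hR/T$ has finite dimension.
Since $T$ lies in the sum of the ideal $(J,r,G)$ and the span of
$1,E(G),V(G)$, this ideal contains a power of~$\mm$.
By Nakayama's lemma the same is true in~$\cE$.
By (F1), $\cN$ is finitely generated over the ring of germs on the target,
whose maximal ideal we call~$\mm_2$.
Each $\cN/\mm_2^k\cN$ is a quotient of a finite jet space, so its dimension
is at most $\dim\hR/T$.
Nakayama's lemma gives $\mm_2^k\cN=0$ for large~$k$.
So the two dimensions agree, and (F2) gives the last statement.
\end{proof}

\subsection{Statement of the main theorems}\label{sec:main}

For regular $P$ let $\cA_k$ be the image of $R_k$ in~$\cA$.
Define subspaces $W_1=\langle1\rangle$, $W_2=\langle1,P\rangle$ and, for
$s\ge1$,
\begin{equation}\label{eq:W}
 W_{2s+1}=W_{2s+2}=\langle\,1,P,\dots,P^{s+1},\;Q,PQ,\dots,P^{s-1}Q\,\rangle
 \subset\cA .
\end{equation}
We shall see that $W_k\subset\cA_k$.
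Put $m=\lfloor N/2\rfloor$.

\begin{definition}\label{def:nondeg}
The pair $(P,Q)$ is \emph{non-degenerate} if $P$ is regular,
$\dim W_{2m}=2m$ and $W_{2m+1}=\cA$.
\end{definition}

For even $n$ we have $2m=N$, and the last two conditions say that a single
determinant is non-zero.

\begin{theorem}\label{the:main}
Let $H$ be a smooth $S^1$--invariant Hamiltonian with quadratic part $H_2$,
for any $n\ge2$ and any signs $\epsilon_j$.
With $N$ as in \eqref{eq:N}, put
\begin{equation*}
 \kappa_n=\Bigl\lceil\frac{N^2}2\Bigr\rceil-(n-1)(N+1).
\end{equation*}
\begin{enumerate}[i),itemsep=0pt]
\item We have $\codim(H,H_2)\ge\kappa_n$, with equality if and only if
$(H_4,H_6)$ is non-degenerate.
\item The degenerate pairs form a proper algebraic subset of the space of
real pairs $(H_4,H_6)$.
\item In the non-degenerate case choose, for $1\le k\le2m$, real invariants
$u_{kj}$ of degree $k$ that give a basis of $\cA_k/W_k$.
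Then $H+\sum\mu_{kj}u_{kj}$ is a universal unfolding.
The $n^2-1$ parameters $\mu_{1j}$ detune the linear part, and all the others
are moduli.
\end{enumerate}
\end{theorem}

For $n=2,3,4$ we have $N=6,\,39,\,284$ and $\kappa_n=11,\,681,\,39473$.

The next theorem makes no assumption on~$H$.
If $B$ is a free $\C[[r]]$--module of finite rank, let $g(r,h)=\det(h-G)$ be
the characteristic polynomial of multiplication by~$G$.
The curve $g=0$ is the set of complex critical values of~$\cF$.
Let $\tau=\dim\C[[r,h]]/(g,g_r,g_h)$ be its Tjurina number.
Let $\delta_g$ be the order in $r$ of the discriminant of~$g$, and $\delta_B$
that of the determinant of the trace form of~$B$.

\begin{theorem}\label{the:all}
The co-dimension of $(H,H_2)$ is finite if and only if $B$ is a free
$\C[[r]]$--module of finite rank and $g$ has no multiple factor.
In that case
\begin{equation*}
 \codim(H,H_2)=\tau+1-\tfrac12(\delta_g+\delta_B).
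\end{equation*}
If $H_4$ is Morse, then $B$ is free of rank $N$ and $\delta_B=2(n-1)(N+1)$.
\end{theorem}

The finiteness criterion is of the Mather--Gaffney type.
For analytic germs see \cite{roberts} in the equivariant setting and
\cite{not} for mappings from surfaces to the plane.

Finally we turn to the reduced model of~\cite{hh}.
Here $x\in\R^3$, the group is trivial, $K=x\cdot x$, and $G$ is a smooth germ
with $2$--jet $\sum a_ix_i^2$.
Lemma~\ref{lem:tangent} holds with $K$ in place of~$r$ and with $J$ generated
by the components of $x\times\nabla G$.
The space \eqref{eq:T} is then the restricted tangent space of~\cite{hh},
together with the constants.
If the $a_i$ are distinct, the critical set consists of three formal curves
$\gamma_i(t)=te_i+O(t^2)$, which we normalise by $K(\gamma_i(t))=t^2$.
Let $2k_i+1\in\{3,5,\dots,\infty\}$ be the lowest odd exponent in
$G(\gamma_i(t))$.
Thus $k_i=1$ precisely when $x_i^3$ has a non-zero coefficient in~$G$.

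\begin{theorem}\label{the:model}
If the $a_i$ are distinct, then $(G,K)$ has co-dimension $k_1+k_2+k_3+2$.
Otherwise its co-dimension is at least~$7$.
In particular \eqref{eq:hhcond}, with $b_i$ the coefficient of $x_i^3$, is
necessary and sufficient for co-dimension five.
For $G=\sum(a_ix_i^2+b_ix_i^{2k_i+1})$ with distinct $a_i$ and non-zero
$b_i$, a universal unfolding is
\begin{equation*}
 G+\sum_{i=1}^3\sum_{j=0}^{k_i-1}\mu_{ij}x_i^{2j+1}
 +\mu'x_1^{2k_1+1}+\mu''x_2^{2k_2+1}.
\end{equation*}
\end{theorem}

The theorem of \cite{hh}, as proved there, is the case $k_1=k_2=k_3=1$.

\section{Proof of the main theorems}\label{sec:proof}

Unless stated otherwise, $G\in\mm^2$ is a formal series with complex
coefficients.
The proof of theorem~\ref{the:main} has four steps.
\begin{enumerate}[1),itemsep=0pt]
\item Introduce the Lagrange multiplier and compute the Hilbert function
of~$\bB$.
\item Show that higher order terms do not change this Hilbert function.
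\item Count the remaining generators of $T$ degree by degree.
\item Show by induction on $n$ that non-degenerate pairs exist.
\end{enumerate}
After that we treat the degenerate Hamiltonians, two degrees of freedom and
the reduced model.

\subsection{The Lagrange multiplier and the critical curve}

Let $\lambda$ be an indeterminate and $f=G-\lambda r$.
Let $\sK_p$, for $0\le p\le2n$, be the $\hR[\lambda]$--module of invariant
formal $p$--vector fields in $(z,w)$ that depend polynomially on~$\lambda$.
Contraction $\partial=\iota_{df}$ makes $\sK$ a complex, with
homology~$\sH_p$.
We write $\tB=\sH_0$.
It is the quotient of $\hR[\lambda]$ by the relations $Y(G)=\lambda Y(r)$.

\begin{lemma}\label{lem:lambda}
The ring $B$ embeds in $\tB$, and $\tB=B\oplus\lambda\C[\lambda]$.
For $k\ge1$ we have $\lambda\,\mm^kB\subset\mm^{k+1}B$.
Moreover $E(G)=\lambda r$ and $V(G)=\lambda G$ in~$\tB$.
\end{lemma}

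\begin{proof}
Suppose that $Y=\sum_{j\le k}\lambda^jY_j$ and that $Y(f)$ does not
contain~$\lambda$.
Then $Y_k(r)=0$, so $Y_k=\iota_{dr}\Pi$.
If $k\ge1$, adding $\lambda^{k-1}\iota_{df}\Pi$ to $Y$ lowers $k$ without
changing $Y(f)$.
If $k=0$, then $Y(f)=Y(G)\in J$.
This gives the embedding.
The rest follows from the relations, because $Y(r)$ runs through $\mm$ and
$Y(G)\in\mm^2$.
\end{proof}

\begin{proposition}\label{pro:hilbert}
If $\dim B\le1$, then no non-zero element of $B$ is annihilated by~$\mm$.
If $Z(P)$ is finite, then $\beta_k=\dim\bB_k$ does not depend on~$P$, and
\begin{equation}\label{eq:beta}
 \beta_k=N\quad(k\ge2n-2),\qquad\sum_{k\ge0}(N-\beta_k)=(n-1)(N+1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Depth.}
The polynomials of weight $k$ under the circle action form the $R$--module
$S_k=\bigoplus_jH^0(\PP^{n-1}\times\PP^{n-1},\cO(j+k,j))$.
By the K\"unneth formula $H^i(\cO(j+k,j))$ vanishes for $0<i<2n-2$, unless
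$i=n-1$ and $|k|\ge n$.
So $S_k$ has depth $2n-1$ if $|k|<n$, and depth at least $n$ in any case.
The module $\sK_p$ is a sum of modules $S_k\otimes_R\hR[\lambda]$ with
$|k|\le\min(p,2n-p)$.
Hence $\sK_p$ has depth at least $p-1$ at every prime containing~$\mm$, and
depth at least $p$ at the prime $(\mm,\lambda)$.

Where some $z_iw_j$ is invertible, $\hR[\lambda]$ is regular and every $S_k$
is free of rank one.
There $\sK$ is an ordinary Koszul complex on $2n$ generators of the ideal
$(J,\,\lambda-z_i\partial_{z_j}G/(z_iw_j))$.
This ideal has height at least $2n-1$, because $\dim B\le1$.
By (F3), every prime in the support of $\bigoplus_{p\ge2}\sH_p$
contains~$\mm$.
At a minimal such prime this module would have finite length, which
contradicts (F4) for the complex $\sK_{2n}\to\dots\to\sK_1$.
So $\sH_p=0$ for $p\ge2$.
Now (F4) for the whole complex at $(\mm,\lambda)$ shows that no non-zero
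element of $\sH_1$ is annihilated by a power of $(\mm,\lambda)$.

\emph{An exact sequence.}
Let $\xi=\sum(z_j\partial_{z_j}-w_j\partial_{w_j})$.
Since $\xi(f)=0$, the operators $\partial$ and $\xi\wedge$ anticommute.
Consider the double complex with $\sK_{j-i}$ at position $(i,j)$ and these
two differentials.
Each total degree contains finitely many terms, so both spectral sequences
converge.

The complex $(\sK,\xi\wedge)$ is the invariant part of the Koszul complex of
the co-ordinates.
Its only homology is $L=\hR[\lambda]/\mm\hR[\lambda]\cong\C[\lambda]$, at
$p=2n$.
So the total homology is $L$ in even degrees and zero in odd degrees.
Taking $\partial$--homology first leaves only $\xi\wedge:\sH_0\to\sH_1$.
The later differentials raise $p$ by at least three and therefore vanish.
We obtain an exact sequence of $\hR[\lambda]$--modules
\begin{equation}\label{eq:exact}
 0\longrightarrow L\longrightarrow\tB\stackrel{\xi}{\longrightarrow}\sH_1
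 \longrightarrow0 .
\end{equation}
(This is the periodic construction of Tate~\cite{tate}.
A similar extra generator appears as a Pfaffian in the ideals of Huneke and
Ulrich~\cite{hu}.)

Let $y\in B$ with $\mm y=0$.
Then $y\in\mm B$, because $J\subset\mm^2$.
By lemma~\ref{lem:lambda}, $\lambda^jy$ lies in $\mm^{j+1}B$ and in the
finite dimensional annihilator of $\mm$ in~$B$.
So it vanishes for large~$j$.
Hence $y$ maps to zero in $\sH_1$ and lies in~$L$.
Since $L$ has no $\lambda$--torsion, $y=0$.

\emph{The Hilbert series.}
Let $G=P$ with $Z(P)$ finite, and use $R$ instead of~$\hR$.
Give $z_j,w_j,\partial_{z_j},\partial_{w_j}$ degree $\frac12$ and $\lambda$
degree~$1$.
Then $\partial$ and $\xi\wedge$ both have degree~$1$, and $L$ is generated in
degree~$n$.
Let $C(t)$ be the Hilbert series of $\tB/L$.
By \eqref{eq:exact}, the series of $\sH_0$ and $\sH_1$ are $C+t^n/(1-t)$
and~$tC$.
Comparing Euler characteristics gives
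\begin{equation*}
 (1-t^2)C+\frac{t^n}{1-t}=\frac1{1-t}\,[s^0]
 \left(\frac{(1-t^{3/2}s)(1-t^{3/2}/s)}{\Delta}\right)^{\!n},
\end{equation*}
where $\Delta=(1-t^{1/2}s)(1-t^{1/2}/s)$ and $[s^0]$ is the constant term
in~$s$.
The expression in brackets equals $t+(1-t)(1-t^2)/\Delta$.
By Euler's transformation of the hypergeometric series,
\begin{equation*}
 [s^0]\,\Delta^{-j}=\sum_{k\ge0}\binom{k+j-1}{k}^2t^k
 =(1-t)^{1-2j}\sum_i\binom{j-1}{i}^2t^i .
\end{equation*}
Therefore $C=\varphi(t)/(1-t)$ with
\begin{equation*}
 \varphi(t)=\sum_{j=1}^n\binom nj\,t^{n-j}(1+t)^{j-1}
 \sum_i\binom{j-1}{i}^2t^i .
\end{equation*}
Every summand is invariant under $\varphi(t)\mapsto t^{2n-2}\varphi(1/t)$.
So $\varphi$ has degree at most $2n-2$, and $\varphi(1)=N$,
$\varphi'(1)=(n-1)N$.
Lemma~\ref{lem:lambda} gives
\begin{equation*}
 \sum_k\beta_kt^k=\frac{\varphi(t)}{1-t}-(t+t^2+\dots+t^{n-1}),
\end{equation*}
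and \eqref{eq:beta} follows.
\end{proof}

If $P$ is regular, it follows that $r$ is not a zero divisor in~$\bB$.
Putting $r=1$ then identifies $\bB_k$ with $\cA_k$, and $\dim\cA=N$.

\subsection{The higher order terms}

We use the following observation several times.
The dimensions of $\hR/(J+\mm^{k+1})$ and of $\hR/(T+\mm^{k+1})$ are coranks
of matrices that depend polynomially on finitely many coefficients of~$G$.
So on any linear space of series they take their minimum generically.

\begin{lemma}\label{lem:graded}
If $Z(P)$ is finite, then $\mm^kB/\mm^{k+1}B=\bB_k$ for all~$k$.
If $P$ is Morse, then $B$ embeds in $\C[[r]]^N$ with co-dimension
$(n-1)(N+1)$.
\end{lemma}

\begin{proof}
The leading forms of elements of $J(G)$ include $J(P)$.
Hence
\begin{equation}\label{eq:ineq}
 \dim\hR/(J+\mm^{k+1})\le\beta_0+\dots+\beta_k ,
\end{equation}
and the first claim says that equality holds.

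Let $P$ be Morse, with critical points $x_1,\dots,x_N\in U$.
Apply the implicit function theorem to $G(rx)/r^2=P(x)+rQ(x)+\cdots$.
This continues each $x_l$ to a formal family $x_l(r)$ of critical points.
The ideal $J$ vanishes on the $N$ curves $r\,x_l(r)$.
So the leading form of any element of $J$ vanishes at all the $x_l$, and
therefore lies in $J(P)$.
This gives equality in \eqref{eq:ineq}.
It also shows that restriction to the curves embeds $B$ in $\C[[r]]^N$, with
co-dimension $\sum(N-\beta_k)$.

Morse quartics are generic, so the left hand side of \eqref{eq:ineq} is never
smaller than the right hand side.
\end{proof}

\subsection{Counting by degree}\label{sec:count}

Let $M=T/J\subset B$ and $\omega=E(G)-2G=Q+\cdots$.
By lemma~\ref{lem:lambda} we have $rV(G)=G\,E(G)=2G^2+G\omega$ in~$B$.
So, modulo any power of $\mm$, the space $M$ is spanned by the following
\emph{standard generators}, where $i,j\ge0$.
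\begin{equation*}
\begin{array}{l|ccc}
 \text{generator}&r^iG^j&r^iG^j\omega&G^jV(G)\\\hline
 \text{degree}&i+2j&i+2j+3&2j+3\\
 \text{leading form}&r^iP^j&r^iP^jQ&\lambda P^{j+1}
\end{array}
\end{equation*}
Here `degree' and `leading form' are nominal: the form may vanish in~$\bB$.
The number $\rho_k$ of standard generators of degree $k$ is
\begin{equation*}
 \rho_0=\rho_1=1,\qquad\rho_2=2,\qquad
 \rho_{2s+1}=\rho_{2s+2}=2s+2\quad(s\ge1).
\end{equation*}
In $\bB$ we have $r\cdot\lambda P^{j+1}=2P^{j+2}$.
So multiplication by $r$ takes the list of leading forms of degree $k$
injectively into the list of degree $k+1$, up to a factor~$2$.
Let $W_k\subset\bB_k$ be the span of the list of degree~$k$.
For regular $P$ this agrees with \eqref{eq:W}.

We have $\sum_{k\le2m}\rho_k=2m(m+1)$.
Since $2m\ge2n-2$, equation \eqref{eq:beta} gives
\begin{equation}\label{eq:sum}
 \sum_{k\le2m}(\beta_k-\rho_k)=(2m+1)N-2m(m+1)-(n-1)(N+1)=\kappa_n .
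\end{equation}
Write $d_k=\dim\hR/(T+\mm^{k+1})$.
These numbers are non-decreasing in $k$ and bounded by the co-dimension.

\begin{proposition}\label{pro:count}
If $(P,Q)$ is degenerate, then $d_{2m+1}>\kappa_n$.
If $(P,Q)$ is non-degenerate, then $\mm^{2m+1}\subset T$, and bases of
$\bB_k/W_k$ for $1\le k\le2m$ lift to a basis of $\hR/T$, which has
dimension~$\kappa_n$.
\end{proposition}

\begin{proof}
First let $Z(P)$ be finite.
By lemma~\ref{lem:graded} and \eqref{eq:sum} we have $d_{2m}\ge\kappa_n$.
If the $2m$ leading forms of degree $2m$ are dependent, the corresponding
generators are dependent modulo $\mm^{2m+1}B$, and $d_{2m}>\kappa_n$.

Suppose that they are independent.
Multiplication by powers of $r$ shows that the lists of lower degree are
independent as well.
So no leading forms can cancel in degrees up to~$2m$.
Hence for $k\le2m+1$ the leading forms of degree $k$ of elements of $M$ make
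up exactly~$W_k$, and
\begin{equation*}
 d_{2m+1}=\kappa_n+\dim\bB_{2m+1}/W_{2m+1}.
\end{equation*}
Every listed form of degree $2m+1$ is divisible by $r$ or by~$P$, so it
vanishes on $Z\cap F$.
Therefore $W_{2m+1}=\bB_{2m+1}$ forces $P$ to be regular.
We conclude that $d_{2m+1}\ge\kappa_n$, with equality exactly in the
non-degenerate case.

In that case $B$ is a finite $\C[[r]]$--module.
Also $r\bB_{2m+1}=\bB_{2m+2}$, so $\mm^{2m+2}B=r\,\mm^{2m+1}B$.
Thus $\mm^{2m+1}B\subset M+r\,\mm^{2m+1}B$.
Since $M$ is a $\C[[r]]$--module, Nakayama's lemma gives
$\mm^{2m+1}B\subset M$.
The statement about bases follows.

Now let $Z(P)$ be infinite.
Then it contains a point $x_0\in F$.
The quartics $P'$ with $x_0\in Z(P')$ form a linear space.
This space contains $rR_1$, whose differentials span the cotangent space at
every point of~$U$.
By Sard's theorem its generic member has finitely many critical points
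in~$U$.
The space also contains all products of two elements of $R_1$ that vanish
at~$x_0$.
So its only base point on $F$ is~$x_0$, and by Bertini's theorem its generic
member has $Z(P')\cap F=\{x_0\}$.
The generic $P'$ is thus not regular and has finite $Z(P')$, so that
$d_{2m+1}>\kappa_n$ whatever the higher order terms are.
By semicontinuity the same holds for~$P$.
\end{proof}

\subsection{Existence of non-degenerate pairs}

The dimension $N$ of $\cA$ grows exponentially with $n$, while the number of
coefficients of $(P,Q)$ grows polynomially.
So the values of $P$ and $Q$ at the critical points cannot be prescribed
freely.
We use a reflection symmetry instead.

Call a list of $\alpha+\alpha'$ points in $\C^2$
\emph{$(\alpha,\alpha')$--poised} if no non-zero polynomial
$f_0(X)+f_1(X)Y$ with $\deg f_0<\alpha$ and $\deg f_1<\alpha'$ vanishes at
all of them.
Such a list can be enlarged in two ways.
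\begin{enumerate}[(a),itemsep=0pt]
\item Adding a generic point gives a list that is both
$(\alpha+1,\alpha')$--poised and $(\alpha,\alpha'+1)$--poised.
Indeed, in either larger space the polynomials vanishing on the old list are
the multiples of a single non-zero one.
\item Adding two distinct points with the same first co-ordinate $X_0$, which
does not occur in the old list, gives an $(\alpha+1,\alpha'+1)$--poised list.
Indeed, a polynomial vanishing at both has $f_0(X_0)=f_1(X_0)=0$, and we can
divide it by $X-X_0$.
\end{enumerate}

\begin{proposition}\label{pro:generic}
For generic $(P,Q)$ the list of the $N$ points $(P(x),Q(x))$, $x\in Z(P)$, is
$(\alpha,\alpha')$--poised, where $\alpha-\alpha'=1$ for odd $n$ and
$\alpha-\alpha'=2$ for even~$n$.
\end{proposition}

\begin{proof}
On the open set of regular $P$ the spaces $\bB_k$ have constant dimension.
So being Morse and being poised are Zariski open conditions, and one example
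suffices.
We use induction on~$n$.
For $n=1$ the space $U$ is a point, and one point is $(1,0)$--poised.

Let $\sigma$ be the involution $(z_n,w_n)\mapsto(-z_n,-w_n)$.
Its fixed set in $U$ consists of the reduced phase space $U'$ for $n-1$
degrees of freedom and the single point $e$ where $z_nw_n=1$ and all other
$z_iw_j$ vanish.
Take $P$ generic in the space $R_2^\sigma$ of $\sigma$--invariant quartics,
and $Q$ generic in~$R_3$.
Below, $\ell_+$ denotes an even and $\ell_-,\ell_-'$ denote odd elements
of~$R_1$.

\emph{$P$ is regular.}
The space $R_2^\sigma$ contains all $z_i^2w_j^2$, so it has no base points.
Bertini's theorem applies on~$F$.

\emph{$P$ is Morse.}
The space $R_2^\sigma$ contains all $r\ell_+$ and $\ell_-\ell_-'$.
At a point of $U$ that is not fixed, some $\ell_-$ is non-zero, so the
differentials of these functions span the cotangent space.
By Sard's theorem the critical points that are not fixed are non-degenerate.
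By symmetry, the fixed critical points are $e$ and the critical points of
$P|_{U'}$.
At these the Hessian splits into a tangential and a normal block.
The restriction $P|_{U'}$ is a generic quartic, so the tangential block is
non-degenerate.
Adding a generic quadratic form in the $\ell_-$ makes the finitely many
normal blocks non-degenerate and does not change $P$ on the fixed set.

\emph{Different $\sigma$--orbits in $Z$ have different values of~$P$.}
Near a Morse quartic, the critical value at $x$ is a holomorphic function of
$P\in R_2^\sigma$, and its differential is evaluation at~$x$.
The functions $r\ell_+$ and $\ell_-\ell_-'$ separate the $\sigma$--orbits
in~$U$.
So the critical values of different orbits are different functions of~$P$.

\emph{$Q(x)\neq Q(\sigma x)$ for $x\in Z$ not fixed.}
This holds because $R_3$ contains all $r^2\ell_-$.

Finally, the restrictions of $P,Q$ to $U'$ and their values at $e$ can be
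prescribed independently, so they are jointly generic.
By induction the critical points in $U'$ give a poised list.
We add the point coming from $e$ by~(a), raising $\alpha$ if $n$ is even and
$\alpha'$ if $n$ is odd.
The remaining critical points form pairs $\{x,\sigma x\}$, which we add one
after the other by~(b).
\end{proof}

\begin{proof}[Proof of theorem~\ref{the:main}]
Part i) and the unfolding in part iii) follow from
lemma~\ref{lem:tangent} and proposition~\ref{pro:count}.
The spaces $\cA_k$ and $W_k$ are spanned by real invariants, and
$\dim\cA_1/W_1=n^2-1$.

In proposition~\ref{pro:generic} we have $\alpha=m+1$, and $\alpha'$ is $m-1$
or~$m$.
The resulting basis of $\cA$ contains the $2m$ generators of $W_{2m}$ and is
contained in $W_{2m+1}$.
So generic pairs are non-degenerate.
Non-degeneracy is a Zariski open condition, and for any signs the real pairs
are Zariski dense in $R_2\times R_3$.
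This proves~ii).

Put $\mu_{1j}=0$ and let the other parameters be small.
Then $H+\sum\mu_{kj}u_{kj}$ is still non-degenerate, and the $u_{kj}$ still
give a basis modulo $T\supset\mm^{2m+1}$.
So in the space of $4m$--jets this subfamily has, at each of its points, no
non-zero tangent vector in common with the orbit through that point.
The orbits of the algebraic group of jets of equivalences are submanifolds.
Hence each of them meets the subfamily in isolated points, and these
parameters are moduli.
\end{proof}

\subsection{Arbitrary Hamiltonians}

\begin{proof}[Proof of theorem~\ref{the:all}]
Away from the origin the equivariant vector fields span the tangent spaces of
the orbit space, and $\lambda$ is a function on $\operatorname{Spec}B$.
So the relations of $\tB$ give, for the continuous differential forms on
$\operatorname{Spec}B\setminus\{\mm\}$,
\begin{equation}\label{eq:forms}
 dG=\lambda\,dr,\qquad\text{and hence}\qquad d\lambda\wedge dr=0 .
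\end{equation}
We also write $D$ for the image of $D$ in $B$, so that
$M=D+D\lambda r+D\lambda G$.

Suppose that the co-dimension is finite.
As in lemma~\ref{lem:tangent}, $B/(r,G)$ has finite dimension.
If $B/(r)$ had positive Krull dimension, there would be a non-constant formal
curve in $\operatorname{Spec}B$ on which $r=0$.
By \eqref{eq:forms} also $G=0$ on this curve, which is impossible.
So $B$ is finite over $\C[[r]]$.
By proposition~\ref{pro:hilbert} it has no $r$--torsion, so it is free.

Let $\LL$ be the field of Puiseux series in~$r$.
Since $M$ has finite co-dimension in $B$, the finite $\LL$--algebra
$B_\LL=B\otimes_{\C[[r]]}\LL$ is generated by $G$ and~$\lambda$.
At each of its points $\lambda=dG/dr$.
So two points with the same value of $G$ have the same value of $\lambda$,
and they coincide.
Let $v$ be an $\LL$--derivation of $B_\LL$ at one of these points, and let
$v'$ be the derivation $d/dr$ along the corresponding curve.
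Then $v(r)=0$ and $v'(r)=1$.
The first equation in \eqref{eq:forms} gives $v(G)=0$.
The second, evaluated on $(v,v')$, gives $v(\lambda)=0$.
So $v=0$.
Thus $B_\LL$ is reduced and $G$ separates its points, which means that $g$
has no multiple root.

Conversely, let $B$ be free of finite rank and let $g$ have no multiple
factor.
Then $D\cong\C[[r,h]]/(g)$ is a sublattice of $B$ of full rank.
Comparing trace forms gives
\begin{equation*}
 \dim B/D=\tfrac12(\delta_g-\delta_B).
\end{equation*}
Put $M'=D+D\lambda\subset B[1/r]$.
Differentiating $g(r,G)=0$ gives $g_r+\lambda g_h=0$.
So $g_hM'$ is the ideal $(g_r,g_h)$ of~$D$, which has co-dimension~$\tau$.
The determinant of multiplication by $g_h$ is the discriminant of $g$, up to
sign.
Hence $\dim M'/g_hM'=\delta_g$ and $\dim M'/D=\delta_g-\tau$.

We have $M'=M+\C\lambda$, and we claim that $\lambda\notin M$.
Otherwise $\lambda=\phi(r,G)$ for a power series~$\phi$, and every root
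$h(r)$ of $g$ solves $h'=\phi(r,h)$.
There are at least two roots, because $J\subset\mm^2$ implies
$B\neq\C[[r]]$.
The difference $y\ne0$ of two roots has $\ord y>0$ and $\ord y'\ge\ord y$,
which is impossible.
So $\dim M/D=\delta_g-\tau-1$, and the formula for $\dim B/M$ follows.
The last statement follows from lemma~\ref{lem:graded}, since the trace form
of $\C[[r]]^N$ is unimodular.
\end{proof}

\subsection{Two degrees of freedom}\label{sec:two}

For $n=2$ we have $N=6$, and the count of section~\ref{sec:count} reads
\begin{equation*}
\begin{array}{l|ccccc}
 k&1&2&3&4&5\\\hline
 \beta_k&4&6&6&6&6\\
 \rho_k&1&2&4&4&6\\
 \beta_k-\rho_k&3&4&2&2&0
\end{array}
\end{equation*}

\begin{proof}[Proof of theorem~\ref{the:informal}]
The ideal $J(P)$ is generated by the components of $x\times\nabla_xP$, which
for \eqref{eq:quartic} are $2(a_j-a_i)x_ix_j+r(c_jx_i-c_ix_j)$.
A point of $Z\cap F$ is an eigenvector of $\operatorname{diag}(a_i)$ with
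$x\cdot x=0$.
So $P$ is regular if and only if the $a_i$ are distinct.
In that case the $rx_i$ and the $x_i^2$ form a basis of $\cA_2=\cA$.
Since $a_2\ne a_3$, the elements $rx_1,rx_2,rx_3,x_1^2$ give a basis of
$\cA/W_2$.
Two of them give a basis modulo $W_3=W_4=\langle1,P,P^2,Q\rangle$.
Now apply theorem~\ref{the:main}.
\end{proof}

\begin{proof}[Proof of remark~\ref{rem:scope}]
1. For \eqref{eq:hh} the critical curves are $x=\pm re_i$.
On them $G=a_ir^2\pm b_ir^3$ and $\lambda=dG/dr$.
The elements $1,P,P^2$ span the even functions on $Z=\{\pm e_i\}$, and
$Q,PQ,P^2Q$ span the odd ones.
So the leading forms are independent up to degree four, while $\dim W_5=5$.
Hence $d_5=3+4+2+2+1=12$.
Write $\prod(X-a_i)=X^3-s_1X^2+s_2X-s_3$.
The element
\begin{equation*}
 \tfrac12\lambda G^2-s_1rG^2+s_2r^3G-s_3r^5
\end{equation*}
of $M$ restricts to $\pm b_i(\frac72a_i^2-2s_1a_i+s_2)\,r^6+O(r^7)$ on the
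six curves.
Together with $W_6$ its leading form spans~$\bB_6$.
Nakayama's lemma gives $\mm^6B\subset M$, and the co-dimension is~$12$.

2. After adding $cI_1I_2$, the set $Z$ consists of $\pm e_1$, with values
$a_1\pm c$ of~$P$, and of two pairs.
For $i=2,3$ the pair lies in the $(x_1,x_i)$--plane at $x_1=c/(2(a_i-a_1))$,
and on it $P=a_i+c^2/(4(a_i-a_1))$.
For small $c\neq0$ these four values are distinct.
Each pair is separated by $Q$, because $b_2b_3\neq0$.
The points $\pm e_1$ give a $(2,0)$--poised list, and applying (b) twice
gives a $(4,2)$--poised list.
So $(P,Q)$ is non-degenerate.
The elements $1,P,P^2,Q,x_1,x_2$ form a basis of $\cA$ at $c=0$, hence also
for small~$c$.

3. The mapping $(H,H_2^2)$ is left-equivalent to $(H_2^2-H^2,H)$.
By the equivariant Morse lemma this is equivalent to $(G',r)$ with
$G'\in\mm^3$.
The quartic part of $G'$ is zero and hence not regular.
\end{proof}

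\subsection{The reduced model}

\begin{proof}[Proof of theorem~\ref{the:model}]
Here $\mm$ is the maximal ideal of $\R[[x]]$.
Suppose first that $a_1=a_2$.
We count in $\mm/\mm^4$, which has dimension~$19$.
The three generators of $J$ contribute at most three dimensions.
Their multiples by elements of $\mm$ lie in $\mm\,(x_1x_3,x_2x_3)+\mm^4$ and
contribute at most five.
The elements $K,G,E(G),V(G)$ contribute at most four.
So the co-dimension is at least $19-12=7$.

Now let the $a_i$ be distinct.
The implicit function theorem for $G(tx)/t^2$ on the unit sphere gives the
curves~$\gamma_i$.
The generators of $J$ have the $x_ix_j$, $i\neq j$, as leading forms, up to
non-zero factors.
Hence restriction to the $\gamma_i$ identifies $\mm/J$ with $t\,\R[[t]]^3$.
We multiply vectors componentwise, and write $K=t^2$, $u=G/K$ and
$\lambda=dG/dK$.
Then $E(G)=\lambda K$ and $V(G)=\lambda G$.
If $k_i=\infty$, the $i$--th component of every element of $T$ is even, and
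the co-dimension is infinite.
So assume that all $k_i$ are finite.

Let $\varepsilon_i=b_it^{2k_i-1}$ be the lowest odd term of~$u_i$, and put
$\nu_i=k_i-\frac12$.
Let $\cS\subset\R[[t]]^3$ be the subring of vectors whose $i$--th component
has no odd term of order less than $2k_i-1$.
It is a free $\R[[K]]$--module of rank six, and
\begin{equation*}
 \dim\bigl(t\,\R[[t]]^3/K\cS\bigr)=k_1+k_2+k_3 .
\end{equation*}
In $\cS/K\cS$ we have
\begin{equation*}
 \varepsilon^2=0,\qquad u=a+\varepsilon,\qquad\lambda=u+\nu\varepsilon .
\end{equation*}

We claim that $1,u,u^2,\lambda,u\lambda,u^2\lambda$ form a basis of
$\cS/K\cS$.
The even parts of $1,u,u^2$ are independent.
Let $\chi(X)=\prod(X-a_i)$, so that $\chi(u)=\chi'(a)\varepsilon$.
Modulo $1,u,u^2$ the other three elements span the same space as
\begin{equation*}
 \nu\varepsilon,\qquad a\nu\varepsilon,\qquad
 (\chi'(a)+a^2\nu)\,\varepsilon .
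\end{equation*}
The first two of these are independent.
They are annihilated by the functional
$y\varepsilon\mapsto\sum y_i/(\nu_i\chi'(a_i))$, which takes the value
$1+\sum1/\nu_i>0$ on the third.
This proves the claim.

The image of $T\cap\mm$ in $t\,\R[[t]]^3$ is $KM_1$, where $M_1\subset\cS$ is
the $\R[[K]]$--module generated by $1$ and by $K^ju^{j+1}$, $K^ju^j\lambda$,
$K^ju^{j+1}\lambda$ for $j\ge0$.
It contains $K$ times each of the six elements in the claim, so
$M_1\supset K\cS$ by Nakayama's lemma.
The quotient $M_1/K\cS$ has the basis $1,u,u\lambda,\nu\varepsilon$.
Therefore $\dim\cS/M_1=2$, and the co-dimension is $k_1+k_2+k_3+2$.
Since all $\nu_i$ are non-zero, any two of the vectors $\varepsilon_ie_i$
give a basis of $\cS/M_1$.
For the polynomial in the theorem the $\gamma_i$ are the co-ordinate axes, so
the listed monomials give a basis modulo~$T$.
\end{proof}

\section{Discussion}\label{sec:discussion}

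The co-dimension is governed by the complex critical curve, including those
branches that carry no real periodic orbits.
This explains why it does not depend on the symplectic signs, although the
dynamics of the $1{:}1$ and $1{:}{-}1$ resonances are very different.
It also explains the difference with the reduced model.
There the two halves of an axis form one branch, which gives three branches.
On phase space each half is a branch of its own, which gives six.

The terms of order six are essential.
Let $n=2$ and $H=H_2+H_4$, where $H_4$ is Morse with six distinct critical
values~$h_l$.
Then $g=\prod(h-h_lr^2)$ has $\tau=55$ and $\delta_g=60$, and
theorem~\ref{the:all} gives co-dimension~$19$.
Generic terms of order six lower this to~$11$.
The drop is that of the Tjurina number of a quasi-homogeneous plane curve
under perturbation, which was studied by Brian\c{c}on, Granger and
Maisonobe~\cite{bgm}.
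For large $n$ the curves that come from Hamiltonians are very special among
all curves with $N$ tangent branches, which is why
proposition~\ref{pro:generic} is needed.
In two degrees of freedom exactly seven of the eleven unfolding terms have
order at most four.
This is the number reported in~\cite{cdhs}.

Our results concern smooth equivalence of $S^1$--symmetric systems.
We have not shown that the moduli can be removed by homeomorphisms, and we
have not treated the terms that break the symmetry.
Since all parameters other than the $n^2-1$ detunings are moduli, the next
question is whether the detunings alone give a topologically versal family.

\end{document}
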